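\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Trimming several forests can be neither easy nor hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rem}{\mathrm{Rem}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\maketitle

\begin{abstract}
For a family of graphs $\F$, let $\rem_\F(G)$ be the least number of edges whose deletion from $G$ destroys all (not necessarily induced) copies of members of $\F$. In 1981 Yannakakis asked for general results on the complexity of edge-deletion problems. When $\F$ consists of a single graph the answer is now complete: by results of Gishboliner, Levanzov and Shapira and of Gishboliner and Honest, the problem is polynomial for star forests and NP-hard otherwise. The former authors also asked for a characterization of all monotone properties for which it is NP-hard.

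We show that, unless $\mathrm{P}=\mathrm{NP}$, this question has no effective answer, even for properties defined by finitely many forbidden {\em forests}. There is a finite family of forests $\F$ for which computing $\rem_\F(G)$ is neither polynomial nor NP-hard, and no algorithm can tell which finite families give NP-hard problems. There is also a finite family of forests for which the problem is equivalent to factoring integers. The main new ingredient is an encoding of computations in which every undecided variable certifies the correctness of the entire instance.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background on edge-deletion problems}

How many vertices, or edges, must be deleted from a given graph so that it acquires a fixed property? For vertices, the complexity of this question is settled by one theorem: Lewis and Yannakakis \cite{LY} proved that it is NP-hard for every non-trivial hereditary property. For edges the situation is less uniform. Making a graph bipartite is NP-hard, whereas making it acyclic, or bounding its maximum degree, is polynomial. Yannakakis \cite{Yannakakis} asked for wide classes of properties that can be handled by a few reductions or by a common algorithm.

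The natural class to consider is that of {\em monotone} properties, which are closed under taking subgraphs. These are exactly the properties of being $\F$-free for some family $\F$, meaning that no member of $\F$ appears as a subgraph. We write $\rem_\F(G)$ for the least number of edge deletions that make $G$ $\F$-free. Gishboliner, Levanzov and Shapira \cite{GLS} put forward the following form of Yannakakis's problem.

\begin{problem}[\cite{GLS}]\label{prob:main}
For which families $\F$ is it NP-hard to compute $\rem_\F(G)$?
\end{problem}

Watanabe, Ae and Nakamura \cite{WAN} proved hardness when $\F$ consists of a $3$-connected graph, and Alon, Shapira and Sudakov \cite{ASS} proved it whenever $\F$ has no bipartite member. It was shown in \cite{GLS} that for a single forest the problem is polynomial if all components of the forest are stars, and NP-hard otherwise. Recently, Gishboliner and Honest \cite{GH} proved hardness for every single graph containing a cycle, as conjectured in \cite{GLS}. So for one forbidden graph there is a dichotomy, with a very simple criterion. An infinite family can carry arbitrarily complicated information, but one might expect a similar classification for all {\em finite} families.

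\subsection{Background on intermediate problems}

Ladner \cite{Ladner} proved that if $\mathrm{P}\neq\mathrm{NP}$ then some problems in NP are neither polynomial nor NP-hard. A class of problems can therefore have a dichotomy only if it is too weak to express Ladner's construction. Feder and Vardi \cite{FV} showed that several restricted logical classes are not weak enough, by letting the input encode the run of a Turing machine. Kun and Ne\v{s}et\v{r}il \cite{KN1,KN2} obtained results of the same kind for problems in which one has to colour or order a graph while avoiding finitely many patterns.

In all of these problems the input is fixed, and one searches for additional structure on top of it. An edge-deletion problem for a monotone property offers much less. There are no colours, no order and no way to require that something is present, and the input itself may be altered.

\subsection{Our main results}

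Throughout, two problems are {\em equivalent} if each has a polynomial-time Turing reduction to the other. Our first result is that the dichotomy for one forest does not extend to finitely many.

\begin{theorem}\label{thm:intermediate}
If $\mathrm{P}\neq\mathrm{NP}$, then there is a finite family of forests $\F$ such that computing $\rem_\F(G)$ is neither polynomial-time solvable nor NP-hard, even under Turing reductions.
\end{theorem}

One could still hope to characterize the NP-hard cases, as Problem \ref{prob:main} asks. The next theorem rules out every criterion that can be checked by an algorithm. It even rules out any system of finite, checkable certificates that covers all the hard cases, or all the easy ones.

\begin{theorem}\label{thm:undecidable}
If $\mathrm{P}\neq\mathrm{NP}$, then it is undecidable whether computing $\rem_\F(G)$ is NP-hard for a given finite family of forests $\F$. In fact, neither the set of families for which it is NP-hard, nor the set of families for which it is polynomial, is recursively enumerable.
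\end{theorem}

The problems which arise are not only those obtained by diagonalization.

\begin{theorem}\label{thm:factoring}
There is a finite family of forests $\F$ such that computing $\rem_\F(G)$ is equivalent to factoring integers.
\end{theorem}

All three results follow from one simulation theorem. A {\em constraint system} consists of variables $1,\dots,n$ with values in $[3]$, and of constraints $(u,v,\rho)$ with $u\neq v$ and $\rho\subseteq[3]^2$. A {\em solution} is an assignment $\chi$ with $(\chi(u),\chi(v))\in\rho$ for every constraint. Let $\Phi$ be a polynomial-time computable map which assigns to each binary word $w$ a constraint system $\Phi_w$ (with all variables listed). The problem $\List(\Phi)$ is the following: given $w$ and a list $\Lambda(v)\subseteq[3]$ for each variable $v$, decide whether $\Phi_w$ has a solution with $\chi(v)\in\Lambda(v)$ for all $v$.

\begin{theorem}\label{thm:main}
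For every polynomial-time computable map $\Phi$ as above, there is a finite family of forests $\F$ such that computing $\rem_\F(G)$ is equivalent to $\List(\Phi)$. The family $\F$ can be computed from a Turing machine for $\Phi$.
\end{theorem}

\subsection{Comparison to previous results}

Known hardness proofs for edge deletion only need to analyze the graphs produced by one reduction. The difficult half of Theorem \ref{thm:main} is the opposite one: we must show that {\em no} input graph is harder than $\List(\Phi)$. As in \cite{FV}, we encode computations by grids, and we force two walks to end at the same vertex by forbidding the pattern in which they do not. However, the rest of that approach fails here for two reasons.

First, a malformed input can be repaired by deleting edges, and finding a cheapest repair is a hitting set problem which one expects to be NP-hard. We avoid this by making the optimum lie within $1$ of a quantity that can be computed by matching techniques. The only remaining question is whether one more edge can be gained, and there is no room for repairs.

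Second, in \cite{FV} the solution marks the part of the input that has been verified, and constraints apply only to the marked part. In our setting, a choice is a choice of an edge to delete. The input can make this choice itself by omitting the edge, so any marking can be faked. We arrange that the extra edge is gained for free unless every genuine choice has a complete neighborhood. We then spread each variable over four hyperplanes of a four-dimensional grid. A variable which is still undecided must have all of its hyperplanes intact, and these intersect so thoroughly that they certify one correct instance of $\List(\Phi)$.

\paragraph{Paper overview:} In Section \ref{sec:derive} we deduce Theorems \ref{thm:intermediate}--\ref{thm:factoring} from Theorem \ref{thm:main}. Section \ref{sec:frames} describes the four-dimensional encoding, and Section \ref{sec:trees} expresses it by forbidden trees. Section \ref{sec:algorithm} contains the main algorithm. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}, and end with some remarks and open problems in Section \ref{sec:concluding}.

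\paragraph{Notation:} We write $\ex(G,\F)=e(G)-\rem_\F(G)$ for the largest size of an $\F$-free subgraph of $G$, and $\sqcup$ for disjoint union. A {\em $20$-matching} of $G$ is a spanning subgraph of maximum degree at most $20$. By Tutte's reduction to matchings \cite{Tutte} (see also \cite[Appendix]{GLS}), one can find in polynomial time a largest subgraph obeying a given upper bound on the degree of each vertex.

\section{Deriving Theorems \ref{thm:intermediate}--\ref{thm:factoring} from Theorem \ref{thm:main}}\label{sec:derive}

We view a word $w$ of length $n^2$ as the adjacency matrix of a graph, and let $\mathrm{Col}_w$ be the system whose solutions are the proper $3$-colourings of this graph. For words of other lengths, $\mathrm{Col}_w$ is the empty system.

\begin{proof}[Proof of Theorem \ref{thm:intermediate}]
We use Ladner's theorem in the form given by the proof of \cite[Theorem 1]{Ladner}. If $B$ is a decidable language outside P, then there is a set of integers $S$, with membership of $m$ decidable in time polynomial in $m$, such that $B_S=\{x\in B:|x|\in S\}$ is not in P and $B$ has no polynomial-time Turing reduction to $B_S$.

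Let $B$ be list $3$-colouring, with $n$-vertex instances encoded by $n^2+3n$ bits. Put $\Phi_w=\mathrm{Col}_w$ if $|w|=n^2$ and $n^2+3n\in S$, and let $\Phi_w$ be empty otherwise. Then $\List(\Phi)$ is equivalent to $B_S$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Let $M$ be a Turing machine, run on the empty input. If $M$ halts within $|w|$ steps, put $\Phi_w=\mathrm{Col}_w$ and let $\Phi'_w$ be empty. Otherwise put $\Phi'_w=\mathrm{Col}_w$ and let $\Phi_w$ be empty. If $M$ halts then $\List(\Phi)$ is NP-hard and $\List(\Phi')$ is polynomial, and if $M$ does not halt then the roles are reversed. The two corresponding families can be computed from $M$. So an enumeration of either set in the theorem would give an enumeration of the non-halting machines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factoring}]
Given an integer $w\geq2$, construct a circuit of AND and NOT gates which accepts exactly one input, namely the sorted list of prime factors of $w$ in a fixed format. This takes polynomial time by \cite{AKS}. Let $\Phi_w$ have a variable for each wire, restricted to two values. For each gate $z=x\wedge y$ add a variable whose three values stand for ``$x=0$'', ``$x=1,y=0$'' and ``$x=y=1$''. The gates, the acceptance condition and the restrictions to two values can all be written as binary constraints, and $\Phi_w$ has a unique solution. This solution can be computed from the factorization of $w$, and then compared with any given lists. Conversely, queries to $\List(\Phi)$ reveal the factorization bit by bit.
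\end{proof}

\section{A Rigid Encoding of Constraint Systems}\label{sec:frames}

From now on we fix the map $\Phi$.

\subsection{Tilings}

A {\em tiling system} consists of a finite set of tiles $\Gamma$, a horizontal and a vertical relation on $\Gamma$, four subsets of $\Gamma$ specifying the tiles allowed on the four sides of a square, and a relation $\rho(\gamma)\subseteq[3]^2$ for each tile $\gamma$. For $N\geq2$, a map $T:[N]^2\to\Gamma$ is a {\em valid tiling} if it obeys the side conditions, every pair $T(j,k),T(j+1,k)$ is horizontally related, and every pair $T(j,k),T(j,k+1)$ is vertically related. Let $\Psi_T$ be the system on the variables $[N]$ which requires $(\chi(j),\chi(k))\in\rho(T(j,k))$ for all $j,k$.

\begin{lemma}\label{lem:tiling}
One can construct a tiling system such that $\List(\Phi)$ is equivalent to deciding, given a valid tiling $T$ and lists $\Lambda(1),\dots,\Lambda(N)$, whether $\Psi_T$ has a solution from these lists.
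\end{lemma}

\begin{proof}
Consider the following machine. On input $w$ it computes $\Phi_w$, and runs for more than $n$ steps, where $n$ is the number of variables. Then, for each constraint $(u,v,\rho)$ in turn, it writes the equality relation in cell $u$ and the inverse of $\rho$ in cell $v$ of a second track of the tape, enters a special state for one step, and erases these two symbols. Finally it halts and idles.

The usual tableau construction gives a tiling system whose valid tilings are the complete runs of this machine that fit into a square. Here $T(j,k)$ describes cell $j$ at time $k$, and also records the state at time $k$. Let $\rho(\gamma)$ be the relation on the second track if there is one and the state is special, and let $\rho(\gamma)=[3]^2$ otherwise.

If $T$ is a run on $w$, then $\Psi_T$ is obtained from $\Phi_w$ by replacing each constraint $(u,v,\rho)$ with $\chi(k)=\chi(u)$ and $(\chi(k),\chi(v))\in\rho$ for a new variable $k>n$, and adding unconstrained variables. We can read $w$ from $T$, and compute some $T$ from $w$ in polynomial time. A list on the new variable $k$ amounts to a list on $u$.
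\end{proof}

Fix such a tiling system. Note that an oracle for $\List(\Phi)$ also allows us to {\em find} solutions of $\Psi_T$, by shrinking the lists one at a time.

\subsection{Frames}

For $N\geq2$, let $Q_N$ be the graph on $[N]^4\times[4]$ in which, for each $b\neq a$, the vertex $(p,a)$ is joined to $(p\pm e_b,a)$ by a {\em $b$-step} and to $(p,b)$ by a {\em turn}. The {\em index} of $(p,a)$ is $p_a$; this is the variable that the vertex represents. Its {\em position} is $(p \bmod 5,\,a)$. Its {\em shape} consists of its position and the outcomes ($<$, $=$ or $>$) of all comparisons among the numbers $1,p_1,p_2,p_3,p_4,N$. There are finitely many shapes. The shape of a vertex determines the positions of its neighbors, which we call the {\em prescribed} positions. Distinct vertices at distance at most $4$ have distinct positions.

A {\em type} consists of a shape, a tile and a list (a subset of $[3]$), where the tile obeys the side conditions which the shape imposes on the point $(p_3,p_4)$. Let $\Theta$ be the finite set of types. A {\em frame} is a finite graph in which every vertex has a type. Its vertices and edges are called {\em nodes} and {\em links}. A frame is {\em consistent} if the following hold.
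\begin{itemize}
\item[(A)] The sequence of shapes on any path with at most four links is the sequence of shapes on some path in some $Q_N$. In particular, every link is a step or a turn.
\item[(B)] The tiles at the ends of a $3$-step are horizontally related, those at the ends of a $4$-step are vertically related (both in the order of increasing coordinate), and those at the ends of any other link are equal.
\end{itemize}
We will repeatedly use the following consequence of (A), which we call {\em closure}: two nodes which have the same position and are joined by a walk with at most four links are equal. In particular, a node has at most one neighbor in each prescribed position. By (A) it has no other neighbors. A node is {\em complete} if it has a neighbor in every prescribed position.

Two nodes $x,y$ of a consistent frame are {\em close} if they are joined by a path with at most three links and the position of $y$ is prescribed for $x$. By (A), their shapes are then those of two adjacent vertices of some $Q_N$. We call them {\em twins} if these two vertices have the same index, that is, if they differ by a step, or by a turn from $a$ to $b$ with $p_a=p_b$. By closure, the nodes close to a complete node are exactly its neighbors.

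A partial colouring $\chi$ of the nodes by $[3]$ is {\em proper} if the following hold whenever the nodes involved are coloured.
\begin{itemize}
\item[(P1)] $\chi(x)$ belongs to the list of $x$.
\item[(P2)] Twins have the same colour.
\item[(P3)] If $x,y$ are close and have the shapes of $(p,3),(p,4)$ with $p_1=p_2$, then $(\chi(x),\chi(y))\in\rho(\gamma)$, where $\gamma$ is the tile of $x$.
\end{itemize}

Given a valid tiling $T$ and lists $\Lambda$, the {\em standard frame} $X(T,\Lambda)$ is $Q_N$ with the tile $T(p_3,p_4)$ and the list $\Lambda(p_a)$ at $(p,a)$. It is consistent and all its nodes are complete. The nodes of each index are connected through twins. Hence, its proper (total) colourings correspond to the solutions of $\Psi_T$ from the lists $\Lambda$.

The main result of this section says that an arbitrary consistent frame is no harder to colour, provided that the undecided nodes are complete.

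\begin{proposition}\label{prop:rigid}
Suppose we are given a consistent frame $X$, a set $A$ of complete nodes containing all twins of its members, sets $\Lambda'(x)\subseteq[3]$ for $x\in A$, and a partial colouring $\chi_0$ of $X-A$ which is defined on all neighbors of $A$ outside $A$. If $\chi_0$ has a proper extension to $A$ which colours each $x\in A$ from $\Lambda'(x)$, then such an extension can be found in polynomial time with an oracle for $\List(\Phi)$.
\end{proposition}

Fix $X$ and $A$ as in the proposition. A {\em sheet} is a connected component of the graph formed by $A$ and the steps. All nodes of a sheet have the same entry $a\in[4]$ in their position, and we call it the {\em direction} of the sheet. A sheet is {\em bounded} if the shape of one of its nodes records an equality $p_b=p_c$ with $b\neq c$.

\begin{lemma}\label{lem:sheet}
Let $S$ be a bounded sheet of direction $a$. Then there are $N$, $i\in[N]$ and a bijection $f:\{p\in[N]^4:p_a=i\}\to S$ such that $f(p)$ has the shape of the vertex $(p,a)$ of $Q_N$, and the $b$-steps of $S$ are the pairs $f(p)f(p+e_b)$.
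\end{lemma}

We call $N$, $i$ and $f$ the {\em side}, {\em index} and {\em chart} of $S$.

\begin{proof}
For $b\neq a$, let $\sigma_b$ and $\sigma_b^{-1}$ be the forward and backward $b$-steps. These are mutually inverse partial maps of $S$. By completeness, $\sigma_b$ is undefined only where the shape says $p_b=N$, and $\sigma_b^{-1}$ only where it says $p_b=1$. A $c$-step does not affect comparisons that do not involve $p_c$, and by closure, steps in different directions commute. Hence the orbits of $\sigma_b$, which we call {\em $b$-lines}, are either all cycles, or all paths with the same number $n_b$ of nodes.

Let $c\neq b$, possibly $c=a$. Along a $b$-line the recorded sign of $p_b-p_c$ never decreases, never jumps from $-$ to $+$, and never stays at $0$. So a $b$-line on which this sign vanishes is a path. Conversely, on a $b$-line which is a path, the sign starts non-positive and ends non-negative, so it vanishes exactly once. As $S$ is bounded, the $b$-lines are paths for some $b\neq a$. Then $S$ has a node recording $p_b=p_c$ for every $c$, so the $c$-lines are paths for all $c\neq a$. Let the $b$-coordinate of a node be its place on its $b$-line. Since the steps commute and $S$ is connected, the coordinates identify $S$ with the box $\prod_{b\neq a}[n_b]$.

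Let $b,c\neq a$ be distinct. A node whose $b$- and $c$-coordinates are $1$ records $p_b=p_c$. By (A), this equality is preserved by $\sigma_c\sigma_b$, and where it holds, $\sigma_b$ is defined if and only if $\sigma_c$ is. So all the numbers $n_b$ have a common value $N$, and $p_b=p_c$ is recorded on the diagonal. By the previous paragraph, all recorded comparisons among $1$, $N$ and the three coordinates are therefore correct.

The recorded sign of $p_b-p_a$ depends only on the $b$-coordinate, and vanishes for a single value $i_b$. The node with coordinates $(i_b)_{b\neq a}$ records that $p_1,\dots,p_4$ are all equal, so the numbers $i_b$ have a common value $i$. This node also shows that $p_a$ compares with $1$ and $N$ as $i$ does, and steps do not change these two comparisons. Finally, the residues modulo $5$ are correct: each $b$-line starts at residue $1$, and $p_a$ has the residue of $p_b$ where they are recorded as equal.
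\end{proof}

We say that two distinct sheets {\em meet} if there is a link between them. This link is a turn, so their directions differ.

\begin{lemma}\label{lem:meet}
Let $S$ be a bounded sheet with direction $a$, side $N$, index $i$ and chart $f$. Suppose that $S$ meets a sheet $S'$ of direction $b$. Then $S'$ is bounded and has side $N$. If $j$ and $f'$ are its index and chart, then the links between $S$ and $S'$ are exactly the pairs $f(p)f'(p)$ with $p_a=i$ and $p_b=j$.
\end{lemma}

\begin{proof}
Let $c,d$ be the two other directions. Linked nodes $x\in S$ and $y\in S'$ record the same comparisons. So a $c$-step or a $d$-step is possible at $x$ if and only if it is possible at $y$. The two resulting nodes are close, and hence linked. We may thus move the link freely in these two directions.

Moving it to a node with $p_c=p_d$ shows that $S'$ is bounded. It also follows that the sides agree, and that any link $f(p)f'(p')$ has $p_c=p'_c$ and $p_d=p'_d$. Moving the link so that $p_c=i$, we see that both ends record $p_c=p_a$, and hence $p'_a=i$. Symmetrically, $p_b=j$. So $p=p'$, and by moving the link we obtain all such pairs.
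\end{proof}

\begin{lemma}\label{lem:cluster}
Let $K$ be a component of $X[A]$ which contains a bounded sheet. Then all sheets in $K$ are bounded and have the same side $N$, and any two of them with different directions meet. There is a set $I\subseteq[N]$ such that $K$ consists of exactly one sheet for each direction and each index in $I$. Moreover, there is a valid tiling $T$ such that $f(p)$ has the tile $T(p_3,p_4)$ for every chart $f$ in $K$.
\end{lemma}

\begin{proof}
Boundedness and the common side follow from Lemma \ref{lem:meet}. We make two observations.
\begin{enumerate}
\item A sheet of index $i$ meets a sheet of index $i$ in each other direction. Indeed, the three turns at $f(i,i,i,i)$ lead to twins, which lie in $A$.
\item If $S$ meets $S'$ and $S''$, and the three directions are distinct, then $S'$ meets $S''$. Indeed, some point $p$ lies in the domains of all three charts. Then $f'(p)$ and $f''(p)$ are both linked to $f(p)$, so they are close, and hence linked.
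\end{enumerate}
Suppose that two sheets in $K$ of different directions do not meet. Take a shortest sequence $S_1,S_2,\dots$ from one to the other in which consecutive sheets meet. By Item 2 the directions alternate between two values. So the sequence has at least four members, and $S_1,S_4$ have different directions and do not meet. By Item 1, some sheet $S^*$ of a third direction meets $S_2$. By Item 2, $S^*$ meets $S_1$ and $S_3$, and hence also $S_4$. Item 2 now shows that $S_1$ meets $S_4$, a contradiction.

Two sheets with the same direction and index both meet any given sheet of another direction, and they do so at the same nodes. By closure they coincide. Together with Item 1, this gives the set $I$.

By (B), the tiles on a sheet of direction $1$ do not depend on $p_2$ and form a valid tiling $T(p_3,p_4)$. On a sheet of any other direction the tiles do not depend on $p_1$. Since such a sheet meets the first one, its tiles are also given by $T$. Finally, every sheet of direction $1$ meets one of direction $2$, so it carries $T$ as well.
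\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
The nodes close to a node of $A$ are its neighbors, so we can treat each component $K$ of $X[A]$ separately. If $K$ has no bounded sheet, then the only conditions involving its nodes are the lists and the requirement that each sheet is monochromatic. This case is trivial. Otherwise, compute the charts and the objects $N,I,T$ of Lemma \ref{lem:cluster}.

Call $q\in[N]^4$ {\em visible} if some coordinate of $q$ lies in $I$. For visible $q$ and $b\in[4]$ we define a node $x(q,b)$. If $q_b\in I$, it is the node at $q$ in the sheet of direction $b$ and index $q_b$. Otherwise, choose $a$ with $q_a\in I$, and let $x(q,b)$ be the neighbor of $x(q,a)$ along the turn to $b$. By Lemmas \ref{lem:meet} and \ref{lem:cluster} and closure, this does not depend on $a$, and in this case $x(q,b)\notin A$. The node $x(q,b)$ has the shape of $(q,b)$ and the tile $T(q_3,q_4)$. Every node of $K$, and every neighbor of $K$, is of this form.

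We claim that for each $j\in[N]$, the nodes $x(q,b)$ with $q_b=j$ are connected through twins. For $j\in I$ this is clear, so let $j\notin I$. If $q_a\in I$ and $c\neq a,b$, then $x(q,b)$ and $x(q\pm e_c,b)$ are twins, as witnessed by the path through $x(q,a)$ and $x(q\pm e_c,a)$. Similarly, if $q_{b'}=q_b$ then $x(q,b)$ and $x(q,b')$ are twins. Fix $i\in I$. By moves of the first kind we can make all coordinates other than $q_b$ equal to $i$, changing $q_a$ last. From there, for any $b'\neq b$, we can change $q_{b'}$ to $j$, turn to $b'$, and change $q_b$ to $i$. This proves the claim.

So a proper extension $\chi$ of $\chi_0$ gives a single colour $\bar\chi(j)$ to all these nodes. For $j\notin I$ this colour can be read from $\chi_0$, and we let $\Lambda(j)$ consist of it alone. For $j\in I$, let $\Lambda(j)$ be the set of colours which lie both in $\Lambda'(x)$ and in the list of $x$, for all nodes $x\in K$ of index $j$. For any $j,k\in[N]$, the point $q=(i,i,j,k)$ is visible, and $x(q,3),x(q,4)$ are close via $x(q,1)$. By (P3), $\bar\chi$ is a solution of $\Psi_T$ from the lists $\Lambda$.

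Conversely, given any solution of $\Psi_T$ from these lists, colour each node of $K$ by the value of its index. Then all conditions involving a node of $K$ are satisfied. Such a solution can be found using the oracle, by Lemma \ref{lem:tiling}.
\end{proof}

\section{Expressing Frames by Forbidden Trees}\label{sec:trees}

Put $\ell=|\Theta|+10$. A {\em hub} is a vertex of degree at least $15$. A graph is {\em clean} if no hub is at distance less than $\ell$ from another vertex of degree at least $3$. In a clean graph, a {\em thread} is a path of length less than $2\ell$ between two distinct hubs. A thread has length at least $\ell$, and its inner vertices have degree $2$.

Threads of lengths $\ell$, $\ell+1$, $\ell+2$ and $\ell+3$ are called {\em options}, {\em anchors}, {\em ties} and {\em links}, respectively. We assign to each $\lambda\in\Theta\sqcup[3]$ its own length between $\ell+4$ and $2\ell-3$. A thread of this length is a {\em tag}, and both its ends are said to have the {\em label} $\lambda$. A hub has the {\em colour} $\alpha\in[3]$ if it has an anchor to a hub which has options to two hubs labelled by the two elements of $[3]\setminus\{\alpha\}$.

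A {\em diagram} is a tree of maximum degree at most $15$ whose edges are given lengths between $\ell$ and $2\ell-2$. We use the above terms for diagrams too. When we give a vertex of a diagram a label or a colour, we mean that the required edges are attached to it using new vertices. The {\em realization} of a diagram is the tree obtained by replacing each edge with a path of the given length, and adding leaves to raise the degree of each original vertex to $15$. In a clean graph, distinct hubs have disjoint closed neighborhoods and distinct threads are internally disjoint. So a clean graph contains the realization of a diagram if and only if it has distinct hubs joined by threads as the diagram specifies.

\subsection{Violations}

Let $\V$ be the finite family consisting of the following trees.
\begin{itemize}
\item[(V1)] For each $1\leq j<\ell$, a path of length $j$ with two leaves attached to each end.
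\item[(V2)] The star $K_{1,20}$ with four of its edges subdivided once.
\item[(V3)] The realization of any single tag, with one leaf edge at each end subdivided once.
\end{itemize}
It also contains the realizations of the following diagrams.
\begin{itemize}
\item[(V4)] One edge of length $2\ell-2$; two tags at a vertex; two anchors at a vertex; three options at a vertex; a tag and two options at a vertex.
\item[(V5)] (a) A path consisting of an anchor, an option and a tie, in this order. (b) A path consisting of a tie, an anchor and an option, in this order, whose two ends have the same label from $[3]$.
\item[(V6)] A path of one to four links whose vertices are labelled by types, in violation of (A) or (B).
\item[(V7)] A vertex labelled by a type and given a colour outside its list. A path of one to three links, consistently labelled by types, whose ends are given colours violating (P2) or (P3).
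\end{itemize}

The {\em frame of} a $\V$-free graph has the hubs labelled by types as its nodes, and two nodes are adjacent if they are joined by a link. We say that a vertex $m$ {\em points to} a hub $z$ if there is a path of length $\ell-1$ from $m$ to $z$. In a clean graph, all vertices of such a path other than $z$ have degree at most $2$.

\begin{lemma}\label{lem:decode}
Let $H$ be $\V$-free. Then:
\begin{enumerate}
\item $H$ is clean, each vertex points to at most one hub, and each vertex of degree $20$ is an end of at most three threads.
\item Each tag has an end which lies on no other thread, and each hub has at most one tag.
\item Each hub has anchors to at most one hub and options to at most two hubs. A labelled hub has options to at most one hub.
\item The frame of $H$ is consistent, each node has at most one colour, and the resulting partial colouring is proper.
\end{enumerate}
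\end{lemma}

\begin{proof}
Suppose that a hub is at distance less than $\ell$ from another vertex $v$ of degree at least $3$. Take a shortest path between them, two further neighbors of $v$, and two more neighbors of the hub. This gives (V1). So $H$ is clean. If a vertex points to two hubs, the two paths form a thread of length $2\ell-2$, contrary to (V4). Four threads at a vertex of degree $20$ give (V2).

If both ends of a tag lie on other threads, we get (V3). In particular, two tags at a hub must lead to different hubs, which is excluded by (V4). This proves Item 2, and Item 3 follows from Item 2 and (V4).

Colours are unique by Items 2 and 3. A failure of consistency or properness gives a diagram from (V6) or (V7), once we check that the hubs involved are distinct. Distinct coloured nodes are anchored to distinct hubs, and these hubs are unlabelled since they have options to two hubs. The hubs labelled from $[3]$ at the ends of these options are not nodes, and are distinct by Item 3. The far ends of all the tags involved are distinct from each other and from all the above, by Item 2.
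\end{proof}

\subsection{Guards}

A {\em guard} is the realization of one of the following diagrams, with further leaves added to raise the degree of the vertex $u$, its {\em center}, to $21$.
\begin{itemize}
\item {\em Main guards.} The vertex $u$ has options to three vertices labelled $1,2,3$, and an anchor to a vertex $x$ labelled by a type. For each position prescribed by this type, $x$ has a link to a vertex $y$ labelled by some type with that position. Each such $y$ is given some colour $\alpha_y$, and also has a tie to a vertex labelled $\alpha_y$.
\item {\em The auxiliary guard.} A path starting at $u$ consists of an anchor, a link, a tie and an option, and its last vertex has two further options.
\end{itemize}
There are finitely many guards, and all of them are trees.

\begin{definition}
A graph $G$ is {\em tight} if for every maximum $20$-matching $M$ of $G$ and every $e\in E(G)\setminus E(M)$, the graph $M+e$ contains a guard. A maximum $20$-matching is {\em good} if it is $\V$-free.
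\end{definition}

Given a valid tiling $T$ and lists $\Lambda$, we construct a graph $G(T,\Lambda)$ as follows. Start with the standard frame $X(T,\Lambda)$, and replace its edges with paths of length $\ell+3$. For each node $x$ add vertices $u_x,z_{x,1},z_{x,2},z_{x,3}$, an anchor from $x$ to $u_x$, and, for each $\alpha\in[3]$, an option from $u_x$ to $z_{x,\alpha}$ and a tie from $x$ to $z_{x,\alpha}$. Using tags leading to new vertices, label $x$ by its type and $z_{x,\alpha}$ by $\alpha$. Finally, add leaves so that each $u_x$ has degree $21$ and every other end of these paths has degree $15$. This graph is clean.

\begin{lemma}\label{lem:intended}
The graph $G(T,\Lambda)$ is tight. It has a good $20$-matching if and only if $\Psi_T$ has a solution from the lists $\Lambda$.
\end{lemma}

\begin{proof}
The maximum $20$-matchings are obtained by omitting one edge at each $u_x$. In $M+e$, one vertex $u_x$ keeps all its edges. If for every neighbor $y$ of $x$ in the frame the edge omitted at $u_y$ lies on an option, then $u_x$ is the center of a main guard. Otherwise some such $u_y$ keeps all three options, and $u_x$ is the center of the auxiliary guard.

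In a good $20$-matching each omitted edge lies on an option, by (V4). So every node has a colour, and this colouring is proper by Lemma \ref{lem:decode}. Conversely, given a proper colouring $\chi$ of $X(T,\Lambda)$, omit at each $u_x$ the first edge of the option to $z_{x,\chi(x)}$. The resulting graph avoids (V1)--(V5) by construction, (V6) because the standard frame is consistent, and (V7) because $\chi$ is proper.
\end{proof}

\section{An Algorithm for Tight Graphs}\label{sec:algorithm}

\begin{proposition}\label{prop:tight}
There is a polynomial-time algorithm with an oracle for $\List(\Phi)$ which, given a tight graph $G$ that has a good $20$-matching, finds one.
\end{proposition}

Throughout this section, $G$ is tight and $H$ is a good $20$-matching of $G$, which is unknown to the algorithm. Hubs, threads, labels and pointing refer to $H$ unless stated otherwise. Let $X$ be the frame of $H$ and let $\chi$ be its partial colouring. We first show that $G$ differs from $H$ in a very restricted way.

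\begin{claim}\label{cl:edge}
Every edge $e\in E(G)\setminus E(H)$ can be written as $e=um$, where $u$ has degree $20$ in $H$ and is the center of a main guard in $H+e$. The threads at $u$ are exactly one anchor and two options, the options lead to hubs with two different labels from $[3]$, and $m$ points to a hub with the third label.
\end{claim}

\begin{proof}
By tightness, $H+e$ contains a guard. Its center $u$ must be an end of $e$, and the guard uses all $21$ edges at $u$. All edges of the guard other than $e$ lie in $H$. Since no hub of $H$ has options to three hubs, the guard is a main guard, and $e$ is the first edge of one of the three options at $u$. By Item 1 of Lemma \ref{lem:decode}, $u$ has no threads besides the anchor and the two remaining options.
\end{proof}

We call these vertices $u$ {\em switches}, and denote the set of switches by $U$. Switches are unlabelled. The vertices $m$ have degree at most $2$ in $H$, so they are not switches.

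\begin{claim}\label{cl:one}
Every switch has degree exactly $21$ in $G$.
\end{claim}

\begin{proof}
Suppose that $um$ and $um'$ are two edges outside $H$. Say that the options at $u$ lead to the labels $1$ and $2$, so that $m$ and $m'$ both point to hubs labelled $3$. Let $f$ be the first edge of the option leading to the label $1$. Then $M=H-f+um$ is a maximum $20$-matching, so $M+um'$ contains a guard. Its center is $u$, and all its edges not touching $u$ lie in $H$. As before, it is a main guard. So it contains an edge $uv$ such that $v$ points to a hub labelled $1$, along a path avoiding $u$. By Lemma \ref{lem:decode}, $v\neq m,m'$. Hence $uv$ is an edge of $H-f$ which starts an option to a hub labelled $1$. But the only such option starts with $f$.
\end{proof}

For a switch $u$, the first edges of its two options and its edge outside $H$ are called its three {\em option edges}. Each leads, along a path of length $\ell$, to a labelled hub, which we call a {\em port} of $u$. The three ports have the labels $1,2,3$.

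\begin{claim}\label{cl:find}
The switches, their option edges and their ports can be computed from $G$ in polynomial time.
\end{claim}

\begin{proof}
Call a vertex {\em heavy} if its degree in $G$ exceeds $20$. A heavy vertex outside $U$ is the end $m$ of some edge as in Claim \ref{cl:edge}. It has degree at most $2$ in $H$, and hence at least $19$ neighbors in $U$.

Now let $v$ be a heavy vertex adjacent in $H$ to a switch $u$. By cleanness $v\notin U$, so $v$ points to a labelled hub. The corresponding path avoids the unlabelled hub $u$, so $uv$ starts an option. Thus a switch has at most three heavy neighbors in $G$. It follows that $U$ is the set of heavy vertices with at most three heavy neighbors.

We have $G-U=H-U$, and the hubs of this graph are the hubs of $H$ outside $U$. An edge $uv$ at a switch $u$ is an option edge if and only if $G-U$ has a path of length $\ell-1$ from $v$ to a hub, and this hub is the port.
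\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Let $G_0$ be obtained from $G$ by deleting all option edges. Then $G_0\subseteq H$, and $G_0$ has the same hubs and threads as $H$, except for the options at switches. In particular, the algorithm knows the frame $X$.

Each switch is anchored to a node. We call these nodes {\em free}. By Lemma \ref{lem:decode}, a free node $x$ has a unique switch $u_x$. For $\alpha\in[3]$, let $E(x,\alpha)$ consist of the two option edges at $u_x$ whose ports are not labelled $\alpha$. Then $H$ is the union of $G_0$ and the sets $E(x,\chi(x))$. The main guard centered at $u_x$ shows the following.
\begin{itemize}
\item[$(*)$] Every free node is complete. Each of its neighbors $y$ in $X$ is coloured by $\chi$, and has a tie to a hub labelled $\chi(y)$.
\end{itemize}

The colours of the nodes which are not free can be read from $G_0$. Whenever a free node has a twin whose colour is known, we learn its colour by (P2). Repeat this for as long as possible. Let $A$ be the set of free nodes whose colour is still unknown, and let $\chi_0$ be the restriction of $\chi$ to $X-A$. By $(*)$, the set $A$ contains all twins of its members.

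Let $G_1\subseteq H$ be the union of $G_0$ and the sets $E(x,\chi(x))$ over the free nodes $x\notin A$. For $x\in A$ put
$$
\Lambda'(x)=\{\alpha\in[3] : G_1+E(x,\alpha)\text{ is $\V$-free}\}.
$$
Then $\chi(x)\in\Lambda'(x)$. So by Proposition \ref{prop:rigid} we can find a proper extension $\psi$ of $\chi_0$ with $\psi(x)\in\Lambda'(x)$ for all $x\in A$. The algorithm outputs
$$
H^*=G_1+\bigcup_{x\in A}E(x,\psi(x)).
$$
Clearly $e(H^*)=e(H)$. It remains to show that $H^*$ is a $\V$-free $20$-matching. Call the edges of $H^*$ outside $G_1$ {\em new}. For $x\in A$, write $H_x=G_1+E(x,\psi(x))$, and recall that $H_x$ is $\V$-free.

\medskip\noindent{\em Step 1: new edges at different switches lead to different ports.}
Suppose that new edges at $u_x$ and $u_{x'}$, where $x\neq x'$, lead to the same port $z$. As $z$ is labelled, Item 3 of Lemma \ref{lem:decode} shows that they do not both lie in $H$. Say the edge at $u_x$ does not, so that $z$ has the label $\chi(x)$. Since $x$ is complete, it has a neighbor along a step. This neighbor is a twin of $x$, so it is free. Applying $(*)$ to it, we find a tie from $x$ to a hub $z'$ labelled $\chi(x)$. If $z'\neq z$, then $z',x,u_x,z$ give (V5b) in $H_x$. If $z'=z$, then $x',u_{x'},z,x$ give (V5a) in $H_{x'}$. In both cases we have a contradiction.

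\medskip\noindent{\em Step 2: $H^*$ is a clean $20$-matching.}
A new edge $u_xm$ starts an option in the clean graph $H_x$. So $m$ has degree $1$ in $G_1$, and the other inner vertices of this option have degree $2$ in $G_1$. By Step 1, and since $m$ points to only one hub, different new edges have different ends $m$. Hence, in $H^*$ too, each new edge starts a path of length $\ell$ from a switch to a port whose inner vertices have degree $2$. It follows that $H^*$ has maximum degree at most $20$, and has the same hubs and the same vertices of degree at least $3$ as $G_1$. A path of length less than $\ell$ between two vertices of degree at least $3$ cannot use a new edge. So $H^*$ is clean, and its threads are those of $G_1$ together with the new options.

\medskip\noindent{\em Step 3: $H^*$ is $\V$-free.}
The two branch vertices of a copy of (V1) are not hubs, as $H^*$ is clean. So this copy uses no new edge. A copy of (V2) can use new edges only at its center. The two branch vertices of a copy of (V3) are labelled hubs, so they are not switches, and this copy uses no new edge either. Thus any copy of (V1)--(V3) would lie in $G_1$ or in some $H_x$, which is impossible.

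For the same reason, a diagram from (V4)--(V7) which appears in $H^*$ must use new options at two different switches. By Step 1, these options have no common end. The only such diagrams are those in (V7) with two coloured nodes, and each of the two colours must involve a new option. In the part of the diagram that specifies a colour, the outer ends of the options are labelled. So the common end of the two options is a switch $u_x$ with $x\in A$, the coloured node is $x$, and its colour is $\psi(x)$. The diagram therefore shows that $\psi$ violates (P2) or (P3), a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $D$ be the tree with two adjacent vertices of degrees $21$ and $22$, all other vertices being leaves. Let $\F_0$ consist of the guards, the tree $D$, and the forest $3K_{1,21}$. Let $K'_{1,100}$ be the star $K_{1,100}$ with one edge subdivided once. We define
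$$
\F=\F_0\ \cup\ \{K_{1,101},\ K'_{1,100},\ K_{1,100}\sqcup K_{1,21}\}\ \cup\ \{K_{1,100}\sqcup V : V\in\V\}.
$$
This is a finite family of forests. It is computable from the tiling system, because the shapes and the sequences of shapes allowed by (A) form fixed finite sets.

Call a graph {\em ordinary} if it is $\F_0$-free and has maximum degree at most $99$. Ordinary graphs are $\F$-free. The next lemma uses the idea of the algorithm for star forests in \cite{GLS}: guess a bounded part of the solution and complete it by Tutte's reduction.

\begin{lemma}\label{lem:ordinary}
A largest ordinary subgraph of a given graph $G$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $H$ be such a subgraph. It has bounded maximum degree and no three disjoint copies of $K_{1,21}$, so it has a bounded number of vertices of degree at least $21$. Let $r$ be the largest number of vertices in a member of $\F_0$, and let $W$ be the set of vertices at distance at most $r$ in $H$ from a vertex of degree at least $21$. Then $|W|$ is bounded.

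Try all possibilities for $W$ and for the edges of $H$ touching $W$. For each of them, add as many edges of $G-W$ as possible while keeping all degrees outside $W$ at most $20$. Output the largest ordinary graph obtained. For the correct guess we get a graph with at least $e(H)$ edges. Every component of every member of $\F_0$ has a vertex of degree at least $21$. So a copy of such a member in this graph would lie inside $W$, and hence in $H$. Thus the graph is ordinary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first compute $\ex(G,\F)$ using an oracle for $\List(\Phi)$. Begin with a largest ordinary subgraph of $G$. Then, for every subgraph $C\subseteq G$ on $101$ vertices, run the algorithm of Proposition \ref{prop:tight} on $G-V(C)$, stopping it if it fails or exceeds its time bound. If it returns a subgraph $J$, test whether $C\sqcup J$ is $\F$-free. Output the largest size of an $\F$-free subgraph found in this way.

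To prove correctness, let $H$ be a largest $\F$-free subgraph of $G$. We may assume that $H$ has more edges than any ordinary subgraph. Then $H$ has a vertex $h$ of degree exactly $100$. Since $H$ has no $K'_{1,100}$, the component $C$ of $h$ has $101$ vertices. Since it has no $D$, all other vertices of $C$ have degree at most $20$. By the definition of $\F$, the graph $H'=H-V(C)$ is a $\V$-free $20$-matching of $G'=G-V(C)$.

Let $C^-$ be obtained from $C$ by deleting one edge at $h$, and let $M$ be any maximum $20$-matching of $G'$. The graph $C^-\sqcup M$ is ordinary, so
$$
e(C)-1+e(M)<e(H)=e(C)+e(H').
$$
Hence $H'$ is a maximum $20$-matching of $G'$, and so it is good. Next, let $e\in E(G')\setminus E(M)$. The graph $C^-\sqcup(M+e)$ has $e(H)$ edges, so it is not ordinary. It has no $D$, because $C^-$ has none and $M+e$ has maximum degree at most $21$. It has no $3K_{1,21}$, because every copy of $K_{1,21}$ in it contains the vertex $h$ or the edge $e$. So it contains a guard, which must lie in $M+e$. This shows that $G'$ is tight.

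Therefore, for this choice of $C$, the algorithm of Proposition \ref{prop:tight} returns a good $20$-matching $J$ of $G'$. A copy of $K_{1,100}$ in $C\sqcup J$ must span $C$, and every copy of a member of $\F_0$ or of $K'_{1,100}$ would lie in $C$. So $C\sqcup J$ is $\F$-free. It has $e(H)$ edges, as required.

For the other reduction, by Lemma \ref{lem:tiling} we are given a valid tiling $T$ and lists $\Lambda$. Put $G=G(T,\Lambda)$, and let $\nu$ be the size of a maximum $20$-matching of $G$. By Lemma \ref{lem:intended}, it suffices to show that
$$
\ex(G\sqcup K_{1,100},\F)\geq\nu+100
$$
if and only if $G$ has a good $20$-matching. If $J$ is good, then $J\sqcup K_{1,100}$ is $\F$-free and has $\nu+100$ edges.

Conversely, let $H$ be an $\F$-free subgraph with at least $\nu+100$ edges, and let $J$ be its part in $G$. The stars at the vertices $u_x$ are disjoint and $H$ has no $3K_{1,21}$, so at most two of these vertices have degree $21$ in $J$. Hence $e(J)\leq\nu+2$, and $H$ has at least $98$ edges of the added star. It follows that in fact at most one $u_x$ has degree $21$ in $J$, so $e(J)\leq\nu+1$. In the case of equality, $J$ is a maximum $20$-matching plus an edge, and it contains a guard because $G$ is tight. This is impossible. So $e(J)=\nu$ and $H$ contains the whole added star. By the definition of $\F$, the graph $J$ is a $\V$-free $20$-matching, so it is good.
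\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

Theorem \ref{thm:main} also produces problems with prescribed intermediate running times. For example, let $\Phi_w$ be the $3$-colouring system of a graph on $\lfloor\log^2|w|\rfloor$ vertices which is read from the beginning of $w$. For the resulting family of forests, $\rem_\F(G)$ can be computed in time $n^{O(\log n)}$. Under the Exponential Time Hypothesis, $3$-colouring has no algorithm that is subexponential in the number of vertices \cite{IPZ}, so $\rem_\F(G)$ cannot be computed in time $n^{o(\log n)}$.

The lists in Theorem \ref{thm:main} reflect the fact that an input can always force a choice by omitting an edge. We do not know whether {\em every} problem in NP is equivalent to computing $\rem_\F(G)$ for some finite $\F$.

Our results leave two natural places where a classification may still exist. The first concerns connected forbidden graphs. The proof relies on disconnected forests, which allow a single star to switch on constraints everywhere else in the graph.

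\begin{problem}
Is computing $\rem_\F(G)$ either polynomial or NP-hard for every finite family $\F$ of connected graphs? Is this true for finite families of trees?
\end{problem}

The second concerns the number of forbidden graphs. Our families are very large, whereas for one graph there is a dichotomy \cite{GLS,GH}.

\begin{problem}
Assuming $\mathrm{P}\neq\mathrm{NP}$, what is the smallest size of a family $\F$ for which computing $\rem_\F(G)$ is neither polynomial nor NP-hard? In particular, is there a dichotomy for pairs of graphs?
\end{problem}

\end{document}
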